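\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\pd}{\dim_{\textup{P}}}
\newcommand{\hd}{\dim_{\textup{H}}}
\newcommand{\bd}{\dim_{\textup{B}}}
\newcommand{\ubd}{\overline{\dim}_{\textup{B}}}
\newcommand{\lbd}{\underline{\dim}_{\textup{B}}}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}

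\title{Parabolic carpets without bounded distortion or grid structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $L^q$-spectrum, for all $q>0$, of weak Gibbs measures on $C^1$ parabolic carpets satisfying the rectangular open set condition, provided that the non-contracting words carry exponentially small mass. This removes the grid, summability and induced quasi-Bernoulli assumptions of Fraser and Jurga. We also compute the box dimension of a class of parabolic carpets whose projections may overlap. Examples show that neither formula holds unconditionally.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Parabolic carpets and non-degenerate measures}

The cylinders of a Bedford--McMullen carpet \cite{bedford, mcmullen} are long thin rectangles, and so counting problems for the carpet reduce to counting problems for its projections. Feng and Wang \cite{fengwang} and Fraser \cite{fraser} used this principle to find the $L^q$-spectrum of Bernoulli measures on general self-affine carpets, and Falconer, Fraser and Lee \cite{ffl} treated dominated $C^{1+\alpha}$ systems. All of these systems contract uniformly. Fraser and Jurga \cite{fj} introduced parabolic carpets, where indifferent fixed points are allowed, as in the one-dimensional theory of \cite{jordanrams, parifs, urbanski}. They gave a formula for the $L^q$-spectrum under three technical assumptions and asked whether these can be removed \cite[\S 7.1]{fj}. The purpose of this paper is to answer that question.

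Write $I=[0,1]$. A map $h: I \to I$ is a \emph{contraction} if $|h(x)-h(y)|<|x-y|$ whenever $x \neq y$. If its fixed point $p$ satisfies $|h'(p)|=1$, then we call both $h$ and $p$ \emph{parabolic}. Let $\I$ be a finite set with at least two elements, and let $S_i(x,y)=(f_i(x),g_i(y))$, $i \in \I$, be an iterated function system (IFS) such that:
\begin{enumerate}
\item[H1] all $f_i$ and $g_i$ are $C^1$ contractions of $I$ with non-vanishing derivative;
\item[H2] the rectangles $S_i((0,1)^2)$, $i \in \I$, are pairwise disjoint.
\end{enumerate}
Condition H2 is the rectangular open set condition. Let $\Sigma=\I^{\N}$ and let $\I^*$ be the set of finite words. For $w=i_1\cdots i_n$ write $|w|=n$ and $S_w=(f_w,g_w)=S_{i_1}\circ\cdots\circ S_{i_n}$, and let $[w] \subseteq \Sigma$ be the corresponding cylinder. The coding map is $\Pi(\omega)=\lim_n S_{\omega|n}(0,0)$, and we call $F=\Pi(\Sigma)$ a \emph{parabolic carpet}. Put
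\[
a_w=\|f_w'\|_\infty, \qquad b_w=\|g_w'\|_\infty, \qquad \alpha_1(w)=\max\{a_w,b_w\}, \qquad \alpha_2(w)=\min\{a_w,b_w\}.
\]

We study $\mu=\PP\circ\Pi^{-1}$, where $\PP$ is a \emph{weakly quasi-Bernoulli} probability measure on $\Sigma$. This means that all cylinders have positive measure and that there are $c_n \geq 1$ with $c_n^{1/n}\to1$ such that
\begin{equation}\label{wqb}
\prod_{l=1}^k c_{|w_l|}^{-1} \leq \frac{\PP([w_1\cdots w_k])}{\PP([w_1])\cdots\PP([w_k])} \leq \prod_{l=1}^k c_{|w_l|}
\end{equation}
for all words $w_1,\dots,w_k$. Weak Gibbs measures have this property. If $(c_n)$ is bounded, then $\PP$ is \emph{quasi-Bernoulli}. We call a word $w$ \emph{neutral} if $\alpha_1(w)=1$, and we call $\PP$ and $\mu$ \emph{non-degenerate} if
\begin{equation}\label{nd}
\limsup_{n\to\infty}\bigg(\sum_{w\in\I^n \text{ neutral}}\PP([w])\bigg)^{1/n}<1.
\end{equation}
The same terms apply to a system $\{f_i\}_{i \in \I}$ on the line, with $a_w$ in place of $\alpha_1(w)$.

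In \cite{fj} the maps are $C^{1+\alpha}$, and the three technical assumptions are as follows. Here $\I_\infty$ is the set of words which end at the first occurrence of a fixed non-neutral letter.
\begin{enumerate}
\item[(G)] Any two of the $f_i$ either coincide or map $(0,1)$ to disjoint sets, and likewise for the $g_i$.
\item[(S)] The sum of $|f_w(I)|^\alpha$ over the distinct maps $f_w$ with $w\in\I_\infty$ is finite, and likewise for the $g_w$.
\item[(Q)] $\PP$ is quasi-Bernoulli on concatenations of words from $\I_\infty$.
\end{enumerate}
We assume none of these.

\subsection{Dimensions of sets and measures}

For a finite measure $\nu$ on $I$ or $I^2$ and $q\geq0$, let
\[
D_\delta^q(\nu)=\sum_Q\nu(Q)^q,
\]
where the sum is over the half-open $\delta$-mesh cubes of positive measure. The upper and lower limits of $\log D^q_\delta(\nu)/\log(1/\delta)$ as $\delta\to0$ are denoted by $\overline\tau_\nu(q)$ and $\underline\tau_\nu(q)$. When they agree, their value is the \emph{$L^q$-spectrum} $\tau_\nu(q)$. At $q=0$ it is the box dimension of the support. We use $\hd$, $\pd$ and $\bd$ for Hausdorff, packing and box dimension, and $N_\delta(X)$ for the number of $\delta$-mesh cubes meeting $X$.

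\subsection{Notation}

The relation $A\lesssim B$ means that $A/B$ is bounded above, and $A\approx B$ means $A\lesssim B\lesssim A$. Implicit constants may depend on the IFS, the measure and any parameters that have been fixed, but never on words or scales. The coordinate projections are $\pi_1$ and $\pi_2$, the image of a measure $\nu$ under a map $h$ is $h\nu$, and $\|\nu\|$ is its total mass. We write $\ua_w=\inf|f_w'|$ and $\ub_w=\inf|g_w'|$, and fix $\gamma \in (0,1)$ with $\ua_i,\ub_i\geq\gamma$ for all $i\in\I$. A set of words is \emph{prefix-free} if none of them begins with another.

\subsection{A first example}

Non-degeneracy is a mild requirement.

\begin{prop}\label{first}
Suppose that some word is not neutral. Then every quasi-Bernoulli measure is non-degenerate. So are the weak Gibbs measures of an open and dense set of potentials in $C(\Sigma)$.
\end{prop}

\begin{proof}
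Let $v$ be a non-neutral word. No neutral word contains $v$. If $\PP$ is quasi-Bernoulli, there is $c>0$ with $\PP([uv])\geq c\,\PP([u])$ for all $u$. Hence the neutral words of length $n$ have mass at most $(1-c)^{\lfloor n/|v|\rfloor}$.

For a weak Gibbs measure with potential $\phi$, the left side of \eqref{nd} depends only on $\phi$, and it changes by a factor of at most $e^{2\|\phi-\phi'\|_\infty}$ when $\phi$ is replaced by $\phi'$. So \eqref{nd} is an open condition. It holds for locally constant potentials, which are dense and have quasi-Bernoulli Gibbs measures.
\end{proof}

A non-neutral word exists whenever (G) holds and $F$ is not contained in a horizontal or vertical line. Indeed, some $f_u(I)$ and $g_v(I)$ with $u,v \in \I^n$ then have length at most $2^{-n}$, and $uv$ is not neutral for large $n$ by Lemma \ref{tempered} below.

\subsection{Results and organisation}

Suppose that $t_f=t_f(q)=\tau_{\pi_1\mu}(q)$ and $t_g=t_g(q)=\tau_{\pi_2\mu}(q)$ exist. Following \cite{fraser, fj}, define
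\[
\Phi^{s,q}(w)=\begin{cases}
\PP([w])^q\,a_w^{t_f}\,b_w^{s-t_f} & \text{if } a_w\geq b_w,\\[2pt]
\PP([w])^q\,b_w^{t_g}\,a_w^{s-t_g} & \text{if } a_w<b_w,
\end{cases}
\]
and
\[
P(s,q)=\lim_{n\to\infty}\bigg(\sum_{w\in\I^n}\Phi^{s,q}(w)\bigg)^{1/n}, \qquad \beta(q)=\inf\{s\in\R:P(s,q)\leq1\}.
\]
In \cite{fj} the infimum is over $s>0$, but negative values are needed for $q>1$, already for Lebesgue measure. The main theorem there, \cite[Theorem 6.1]{fj}, states that $\tau_\mu(q)=\beta(q)$ for all $q \geq 0$ under (G), (S) and (Q). Our results can be summarised as follows.

\begin{theorem*}
Assume only H1 and H2. If $\mu$ is a non-degenerate weakly quasi-Bernoulli measure, then for every $q>0$ the spectra of both projections exist and $\tau_\mu(q)=\beta(q)$. Moreover, $\bd F=\beta(0)$ if the parabolic maps are sufficiently regular and an alignment condition holds at the fixed points which are parabolic in both coordinates.
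\end{theorem*}

The precise statements are Theorems \ref{main} and \ref{boxthm}. Without (G) the projected systems can overlap arbitrarily, so we first need two results on the line. Theorem \ref{linethm} is a parabolic version of the existence theorem of Peres and Solomyak \cite{ps}, as asked for in \cite[\S 7.1]{fj}. For uniformly contracting $C^1$ systems and $q\in[0,1]$, weak Gibbs measures were treated by Kesseb\"ohmer and Niemann \cite{kn}. Theorem \ref{dimthm} shows that Hausdorff and box dimension agree for parabolic systems with overlaps. This is classical for hyperbolic systems \cite{implicit} and for parabolic systems without overlaps \cite{urbanski}.

One would like $\tau_\mu=\beta$ to follow from H1, H2 and \eqref{wqb} alone. This is false, and none of non-degeneracy, regularity and alignment can be omitted. In fact, Proposition \ref{ex1} gives a measure satisfying all the hypotheses of \cite[Theorem 6.1]{fj} for which $\tau_\mu(q)>\beta(q)$ at every $q \geq 0$ other than $1$, so that theorem needs additional hypotheses such as ours. Throughout, \cite{fj} means the arXiv version of February 2022; we have not compared it with the journal version.

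In \S\ref{prel} we show that a non-degenerate measure can be studied at scale $\delta$ using only words of length $O(\log(1/\delta))$. This replaces the inducing used in \cite{fj}. The results on the line are proved in \S\ref{line} and \S\ref{linedim}. In \S\ref{pressure} we relate the pressure to moment sums. We prove Theorem \ref{main} in \S\ref{spectrum} and Theorem \ref{boxthm} in \S\ref{box}. The counterexamples are in \S\ref{examples}, and \S\ref{further} lists what remains open.

\section{Preliminaries}\label{prel}

\subsection{Distortion estimates}

The first lemma is the standard tempered distortion property.

\begin{lma}\label{tempered}
The diameter of $S_w(I^2)$ tends to $0$ uniformly as $|w|\to\infty$. The sequence $(c_n)$ in \eqref{wqb} may be chosen non-decreasing and such that $a_w\leq c_{|w|}\ua_w$ and $b_w\leq c_{|w|}\ub_w$ for all $w$.
\end{lma}

\begin{proof}
By compactness, the $f_i$ shrink all intervals of length at least $\epsilon$ by a definite factor, and they expand no interval. So $d_n=\max_{w\in\I^n}|f_w(I)|\to0$. If $\Omega$ is a common modulus of continuity for the functions $\log|f_i'|$, then $\log(a_w/\ua_w)\leq\sum_{k<n}\Omega(d_k)=o(n)$ for $w \in \I^n$. The same holds for the $g_i$. Enlarge $c_n$ accordingly and pass to its running maximum.
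\end{proof}

The next lemma is needed only for $q=0$. Part (a) is Denjoy's argument \cite{denjoy}.

\begin{lma}\label{onemap}
Let $h$ be a $C^1$ contraction with parabolic point $p$, and suppose that $h'$ is non-vanishing and of bounded variation.
\begin{enumerate}[(a)]
\item If $J \subset I$ is a compact interval not containing $p$, then uniformly in $x,y\in J$ and $n\geq1$,
\[
|(h^n)'(x)|\approx|h^n(y)-h^{n+2}(y)|\lesssim1/n.
\]
\item If $h'$ is also H\"older continuous, then $\inf_I|(h^n)'|\gtrsim n^{-C}$ for some $C$.
\end{enumerate}
\end{lma}

\begin{proof}
The map $H=h^2$ is increasing. For $x\neq p$, the images under $H^n$ of the interval between $x$ and $H(x)$ have disjoint interiors. So the oscillation of $\log(H^n)'$ on this interval is at most the total variation of $\log H'$. Finitely many such intervals cover the convex hull of $J\cup H(J)$, which gives the comparison in (a). It follows that the non-increasing sequence $|(h^n)'(x)|$ has a uniformly bounded sum, so it is $\lesssim1/n$.

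For (b), let $H'$ be $\alpha$-H\"older and put $\theta=\alpha/(1+\alpha)$. Since $H'(p)=1$, there is an interval between $p$ and $x$, of length $\gtrsim(1-H'(x))^{1/\alpha}$, on which $1-H'\geq(1-H'(x))/2$. Integrating gives $1-H'(x)\lesssim|x-H(x)|^\theta$. Put $e_n=(H^n)'(x)$. The distortion bound gives $|H^n(x)-H^{n+1}(x)|\lesssim e_n$, uniformly in $x$. Therefore
\[
e_{n+1}^{-\theta}-e_n^{-\theta}\lesssim e_n^{-\theta}\big(1-H'(H^n(x))\big)\lesssim1,
\]
and so $e_n\gtrsim n^{-1/\theta}$.
\end{proof}

\subsection{Moment sums}

We use the following elementary facts, valid for $q\geq0$ and $\delta\leq1$. They all follow from $\max_kx_k^q\leq(x_1+\dots+x_L)^q\leq L^q\max_kx_k^q$.
\begin{enumerate}
\item[(M1)] If each element of either of two partitions meets at most $L$ elements of the other, then the $q$th moments of a measure over these partitions agree up to a factor $L^{q+1}$.
\item[(M2)] If each $\delta$-mesh cube has positive measure for at most $L$ of the measures $\nu_k$, then $D^q_\delta(\sum_k\nu_k)$ and $\sum_kD^q_\delta(\nu_k)$ agree up to a factor $L^{q+1}$.
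\item[(M3)] $\delta^{2q}\|\nu\|^q\lesssim D_\delta^q(\nu)\lesssim\delta^{-2}\|\nu\|^q$.
\item[(M4)] If each $\nu_k+\nu_k'$ is supported on a set of diameter at most $\delta$ and $\|\nu_k'\|\leq L\|\nu_k\|$, then $D^q_\delta(\sum_k\nu_k')\lesssim L^qD^q_\delta(\sum_k\nu_k)$.
\end{enumerate}

\subsection{Words of logarithmic length}

\begin{lma}\label{ld}
Let $\PP$ satisfy \eqref{wqb} and let $\theta:\I^*\to(0,1]$ be submultiplicative. Suppose that the mass $m_n$ of the words $w\in\I^n$ with $\theta(w)=1$ decays exponentially. Then there is $\eta>0$ such that
\[
\PP(\{\omega:\theta(\omega|n)>e^{-\eta n}\})\leq e^{-\eta n}
\]
for all large $n$.
\end{lma}

\begin{proof}
Choose $N$ with $2c_Nm_N^{1/2}\leq1/2$, and $\rho \in (0,1)$ such that each $w\in\I^N$ has $\theta(w)=1$ or $\theta(w)\leq\rho$. Let $k=\lfloor n/N\rfloor$, and cut $\omega|kN$ into $k$ words of length $N$. If $\theta(\omega|n)>\rho^{k/2}$, then $\theta=1$ on at least half of them. By \eqref{wqb} this has probability at most $2^kc_N^km_N^{k/2}\leq2^{-k}$.
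\end{proof}

Suppose now that $\PP$ is non-degenerate and $q>0$. Take $\eta$ from Lemma \ref{ld} with $\theta=\alpha_1$, and put
\[
K=\frac{2q+3}{q\eta}, \qquad n(\delta)=\lceil K\log(1/\delta)\rceil.
\]
Then, for small $\delta$,
\begin{equation}\label{cut}
\PP(\{\omega:\alpha_1(\omega|n(\delta))>\delta\})^q\leq\delta^{2q+3}.
\end{equation}
By (M3), at any scale $r\in[\delta,1]$ the image of this part of $\PP$ has moment sum $\lesssim\delta^{2q+1}$, whereas the image of $\PP$ has moment sum $\gtrsim\delta^{2q}$. So \emph{removing any subset of the set in \eqref{cut} changes these moment sums by at most a bounded factor}. The same applies to a system on the line.

\begin{lma}\label{compare}
Let $q>0$, let $\PP$ be non-degenerate and weakly quasi-Bernoulli for a system $\{f_i\}$ on the line, and let $\delta$ be small. Suppose that $\PP'$ is a measure with $L^{-1}\leq\PP'([w])/\PP([w])\leq L$ for all $w\in\I^{n(\delta)}$. Then the images $\nu,\nu'$ of $\PP,\PP'$ under the coding map satisfy
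\[
L^{-q}D_r^q(\nu)\lesssim D_r^q(\nu')\lesssim L^qD_r^q(\nu)\qquad(\delta\leq r\leq1),
\]
with constants independent of $\PP'$ and $L$.
\end{lma}

\begin{proof}
The parts of $\nu$ and $\nu'$ coming from words $w \in \I^{n(\delta)}$ with $a_w\leq\delta$ are compared by (M4). The rest of $\nu$ can be removed, as just explained. The rest of $\nu'$ has moment sum $\lesssim L^q\delta^{2q+1}\lesssim L^qD_r^q(\nu)$.
\end{proof}

\section{$L^q$-spectrum for parabolic systems on the line with overlaps}\label{line}

In this section and the next, $\{f_i\}_{i\in\I}$ consists of $C^1$ contractions of $I$ with non-vanishing derivative, and $E$ is its attractor. No separation is assumed and maps may be repeated.

\begin{thm}\label{linethm}
If $\nu$ is a non-degenerate weakly quasi-Bernoulli measure on $E$, then $\tau_\nu(q)$ exists for every $q>0$.
\end{thm}

\subsection{Proof for Bernoulli measures}

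We adapt the convexity argument of \cite{ps}. Suppose that $\PP$ is Bernoulli and write $p_w=\PP([w])$. For small $\delta$, stop each sequence at its first prefix $w$ with $a_w\leq\delta$ or $|w|=n(\delta)$, and let $\mathcal S$ be the set of these prefixes. Then $\nu=\sum_{w\in\mathcal S}p_w\,f_w\nu$. By Lemma \ref{tempered},
\[
\ua_w\geq\delta/L\quad(w\in\mathcal S),\qquad\text{where } L=c_{n(\delta)}/\gamma=\delta^{-o(1)}.
\]
For a $\delta$-mesh interval $J$, let $\nu_J$ be the sum of $p_w\,f_w\nu$ over those $w\in\mathcal S$ with $a_w\leq\delta$ and $f_w(0)\in J$. Put $\nu_*=\nu-\sum_J\nu_J$. By \eqref{cut}, (M4) and (M2), for all $r\leq1$,
\begin{equation}\label{group}
\|\nu_*\|^q\lesssim D_\delta^q(\nu)\approx\sum_J\|\nu_J\|^q,\qquad D^q_{\delta r}(\nu)\approx D^q_{\delta r}(\nu_*)+\sum_JD^q_{\delta r}(\nu_J).
\end{equation}

First let $q\leq1$. If $w \in \mathcal S$ and $a_w\leq\delta$, then (M1) gives $D^q_{\delta r}(f_w\nu)\gtrsim L^{-2}D^q_r(\nu)$. By concavity, $D^q_{\delta r}(\nu_J)\gtrsim\|\nu_J\|^qL^{-2}D^q_r(\nu)$. Hence
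\[
D^q_{\delta r}(\nu)\gtrsim L^{-2}D^q_\delta(\nu)D^q_r(\nu).
\]
Iterate this with $\delta$ fixed. By (M1) the spectrum can be computed along the scales $\delta^k$, so
\[
\underline\tau_\nu(q)\geq\frac{\log D_\delta^q(\nu)-2\log L-O(1)}{\log(1/\delta)}.
\]
Letting $\delta\to0$ gives $\underline\tau_\nu(q)\geq\overline\tau_\nu(q)$.

Now let $q>1$. For every $w\in\mathcal S$, the preimages $A$ under $f_w$ of the $\delta r$-mesh intervals have length at most $Lr$. With $Q$ running over the $r$-mesh,
\[
D^q_{\delta r}(f_w\nu)\leq(L+2)^{q-1}\sum_{A,Q}\nu(A\cap Q)^q\leq(L+2)^{q-1}D^q_r(\nu).
\]
Applying convexity to each $\nu_J$ and to $\nu_*$, and then \eqref{group}, we obtain $D^q_{\delta r}(\nu)\lesssim L^{q-1}D^q_\delta(\nu)D^q_r(\nu)$. Iterating as before gives $\overline\tau_\nu(q)\leq\underline\tau_\nu(q)$.

\subsection{Proof in the general case}

Let $\PP_N$ be the Bernoulli measure on $(\I^N)^\N=\Sigma$ with weights $\PP([w])$, and let $\nu_N$ be its image. By Proposition \ref{first} it is non-degenerate for $\{f_w\}_{w\in\I^N}$, so $\tau_{\nu_N}(q)$ exists. By \eqref{wqb}, Lemma \ref{compare} applies to $\PP'=\PP_N$ with $L=c_N^{\lceil n(\delta)/N\rceil}$. Hence both $\overline\tau_\nu(q)$ and $\underline\tau_\nu(q)$ lie within $qK(\log c_N)/N$ of $\tau_{\nu_N}(q)$. Here $K$ is the constant for $\PP$ and does not depend on $N$. Letting $N\to\infty$ proves Theorem \ref{linethm}. \qed

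\section{Dimensions of parabolic attractors on the line with overlaps}\label{linedim}

When $q=0$, sets of small measure cannot be discarded, and we need some regularity.
\begin{enumerate}
\item[H3] For each map $h$ in the system, $|h'|<1$ away from the fixed point of $h$. If $h$ is parabolic, then $h'$ has bounded variation.
\end{enumerate}
The first clause is also used, tacitly, in the proof of \cite[Lemma 2.1]{fj}. The second holds for $C^{1+\textup{Lip}}$ maps and for the Manneville--Pomeau branches.

Call a set $\W$ of words \emph{separated} if the intervals $f_w(I)$, $w\in\W$, are pairwise disjoint. Let $s_*$ be the least $s\geq0$ such that
\begin{equation}\label{sep}
\sum_{w\in\W}\ua_w^{\,s}\leq1\quad\text{for every finite separated }\W.
\end{equation}
The set of such $s$ is closed and contains $1$, so $s_*$ exists and $s_*\leq1$.

\begin{thm}\label{dimthm}
If $\{f_i\}_{i \in \I}$ satisfies H3, then $\hd E=\bd E=s_*$.
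\end{thm}

All three numbers vanish if $E$ is a single point, so assume that it is not. In this section $B(x,r)=[x-r,x+r]\cap I$.

\subsection{Proof of the lower bound in Theorem \ref{dimthm}}

Let $0\leq s<s_*$. There is a finite separated $\W$ carrying a probability vector with $p_w\leq\ua_w^s$. Let $d>0$ be the least distance between the intervals $f_w(I)$, $w \in \W$. Suppose that $x$ is coded by $w_1w_2\cdots\in\W^\N$ and $r<d$, and let $k$ be least with $d\,\ua_{w_1}\cdots\ua_{w_k}\leq r$. Every point of $B(x,r)$ with a coding in $\W^\N$ has coding beginning with $w_1\cdots w_k$. So the associated Bernoulli measure gives $B(x,r)$ mass at most $(r/d)^s$, and $\hd E\geq s$.

\subsection{Proof of the upper bound in Theorem \ref{dimthm}}

Put $s=s_*$. For $A\subseteq I$, let $\M(A)$ be the supremum of $\sum_{w\in\W}\ua_w^s$ over finite separated $\W$ with $f_w(I)\subseteq A$ for all $w \in \W$. We will show that, for each $\epsilon>0$,
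\begin{equation}\label{content}
\M(B(x,r))\gtrsim r^{s+2\epsilon}
\end{equation}
for all $x \in E$ and all small $r$. By \eqref{sep}, the values of $\M$ on disjoint sets sum to at most $1$. So \eqref{content} implies $\ubd E\leq s+2\epsilon$, as required.

The idea is to pull the ball back until it is either large or longer than a fundamental domain of some parabolic map. For a parabolic point $p$, let $\I_p$ be the set of $i$ for which $f_i$ is parabolic at $p$. Let $\mathcal H$ be the finite set of increasing maps of the form $f_i$ or $f_{ij}$ with $i,j\in\I_p$ for some $p$. Call $(x,r)$ \emph{wide} if $|h(x)-x|\leq r/8$ for some $h\in\mathcal H$.

\begin{lma}\label{wide}
If $x\in E$, $r$ is sufficiently small and $(x,r)$ is wide, then $\M(B(x,r))\gtrsim r^s$.
\end{lma}

\begin{proof}
Let $h \in \mathcal H$ be as in the definition, with fixed point $p$. By symmetry, assume that $x\geq p$ and that $E$ contains a point to the right of $p$. Fix such a point $z$, and a word $u$ with $z\in f_u(I)$ and $|f_u(I)|<z-h(z)$. These choices depend only on $h$ and the side of $p$. Let $y$ be the right endpoint of $f_u(I)$. The intervals $J_n=(h^{n+1}(y),h^n(y)]$ partition $(p,y]$. Since $t \mapsto t-h(t)$ is increasing, $h^nf_u(I)\subseteq J_n$. Moreover $\inf|(h^nf_u)'|\gtrsim|J_n|$ by Lemma \ref{onemap}(a).

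For small $r$, wideness forces $x$ to be close to $p$. So we may assume that $x+2r<y$ and $h'\geq15/16$ on $[p,x+2r]$. Then $t-h(t)\leq r/4$ on this interval, and hence every $J_n$ meeting $[x,x+r]$ has length at most $r/4$. The $J_n$ contained in $[x,x+r]$ therefore have total length at least $r/2$. Summing over them and using $s\leq1$ gives $\M(B(x,r))\gtrsim\sum|J_n|^s\geq(r/2)^s$.
\end{proof}

We now prove \eqref{content}. Fix an even integer $L\geq64/\gamma$, and $\lambda\in(0,1)$ exceeding $|f_i'(p)|$ for all parabolic $p$ and $i\notin\I_p$. Choose $\rho>0$ so small that the balls $B(p,2\rho)$ about the parabolic points are disjoint and, on each of them:
\begin{enumerate}[(i)]
\item $|f_i'|\leq\lambda$ for $i\notin\I_p$;
\item $|f_i'|\geq2^{-1/L}$ for $i\in\I_p$;
\item the variations of $\log|f_i'|$, $i\in\I_p$, sum to at most $\epsilon|\log\lambda|/L$.
\end{enumerate}
Condition (iii) can be met because a continuous function of bounded variation has continuous variation. By H3 there is $\lambda_1<1$ such that each $|f_i'|$ is at most $\lambda_1$, except within distance $\rho/2$ of a parabolic point of $f_i$. Finally, choose $R<\min\{1,\gamma\rho/2\}$ so small that Lemma \ref{wide} applies for $r \leq R$ and each $\log|f_i'|$ oscillates by at most $\epsilon|\log\lambda_1|$ on balls of radius $R/\gamma$.

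Let $x \in E$ be coded by $\omega$ and let $r<R$. Write $x_k$ for the point coded by $\omega_{k+1}\omega_{k+2}\cdots$, so that $x_{k-1}=f_{\omega_k}(x_k)$. Put $r_0=r$ and, for $k\geq1$,
\[
U_k=B(x_k,r_{k-1}/\gamma),\qquad r_k=r_{k-1}\big/\sup_{U_k}|f'_{\omega_k}|.
\]
Then $r_{k-1}\leq r_k\leq r_{k-1}/\gamma$, and $f_{\omega_k}$ maps $B(x_k,r_k)$ into $B(x_{k-1},r_{k-1})$. Let $o_k$ be the oscillation of $\log|f'_{\omega_k}|$ on $U_k$. Prefixing separated sets by $\omega_k$ gives
\begin{equation}\label{pull}
r_{k-1}^{-s}\,\M(B(x_{k-1},r_{k-1}))\geq e^{-o_k}\,r_k^{-s}\,\M(B(x_k,r_k)).
\end{equation}
Let $m$ be the first index such that $r_m\geq R$ or $(x_m,r_m)$ is wide. Call a step $1\leq k<m$ \emph{slow} if $\omega_k\in\I_p$ and $|x_k-p|<\rho$ for some $p$, and \emph{fast} otherwise. A slow step has $|x_{k-1}-p|\leq|x_k-p|$, so consecutive slow steps belong to the same $p$.

A fast step multiplies the radius by at least $1/\lambda_1$. So there are at most $\log(1/r)/|\log\lambda_1|$ fast steps, and they contribute at most $\epsilon\log(1/r)$ to $\sum o_k$. It also follows that $m<\infty$. Otherwise $\omega$ would eventually stay in some $\I_p$, giving $x_k=p$, and $(p,r_k)$ is wide.

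Consider a maximal run of consecutive slow steps at $p$. Unless it starts at $k=1$, it is preceded by a step $k$ with $|x_k-p|<\rho$ and $\omega_k\notin\I_p$. By (i), that step multiplies the radius by at least $1/\lambda$. So there are at most $1+\log(1/r)/|\log\lambda|$ runs.

If $k-1$ and $k$ belong to a run, then at least one of $f_{\omega_{k-1}}$, $f_{\omega_k}$ and $f_{\omega_{k-1}\omega_k}$ is increasing, and so lies in $\mathcal H$. Neither $(x_{k-1},r_{k-1})$ nor $(x_k,r_k)$ is wide, so in each case
\[
|x_k-p|-|x_{k-2}-p|>r_{k-1}/8.
\]
Now let $k$ and $l\geq k+L$ belong to the same run. By (ii), $r_j\geq r_l/2$ for $l-L\leq j\leq l$. Applying the last inequality $L/2$ times gives
\[
|x_l-x_k|\geq|x_l-p|-|x_{l-L}-p|>Lr_l/32\geq2r_l/\gamma,
\]
so $U_k$ and $U_l$ are disjoint. Thus the intervals $U_k$ of a run lie in $B(p,2\rho)$ and cover each point at most $L$ times. By (iii), the run contributes at most $\epsilon|\log\lambda|$ to $\sum o_k$.

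Altogether, $\sum_{k\leq m}o_k\leq2\epsilon\log(1/r)+O(1)$. Moreover $r_m^{-s}\M(B(x_m,r_m))\gtrsim1$. If $r_m<R$ this is Lemma \ref{wide}. Otherwise $R\leq r_m\leq R/\gamma$, and the ball contains an interval $f_w(I)$ with $|w|$ bounded in terms of $R$. Iterating \eqref{pull} proves \eqref{content}, and with it Theorem \ref{dimthm}. \qed

\section{Topological pressure for parabolic carpets}\label{pressure}

We return to the plane and assume H1, H2 and \eqref{wqb}. Fix $s\in\R$ and $q\geq0$ such that $t_f(q)$ and $t_g(q)$ exist. Write $\Phi=\Phi^{s,q}$ and $Z_n=\sum_{w\in\I^n}\Phi(w)$.

\subsection{Existence of the pressure}

Give $\R^2$ the maximum norm and let $\chi(w)=(-\log a_w,-\log b_w)$. Then $\Phi(w)=\PP([w])^q\exp\Lambda(\chi(w))$, where
\[
\Lambda(x,y)=t_f\max\{y-x,0\}+t_g\max\{x-y,0\}-s\max\{x,y\}
\]
is Lipschitz and positively homogeneous. By Lemma \ref{tempered}, the variants of $\Phi$ used in \cite{fj} therefore differ from ours by factors $e^{o(|w|)}$ and define the same pressure.

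The next lemma is a simple form of the method of types; compare \cite{kolossvary} and \cite[Lemma 5.7]{fj}.

\begin{lma}\label{types}
There are $\epsilon_N\to0$, sets $\Gamma_N\subseteq\I^N$ and vectors $\xi_N\in[0,\infty)^2$ such that, for all $k\geq1$,
\[
|\chi(w)-k\xi_N|\leq kN\epsilon_N\quad(w\in\Gamma_N^k),\qquad\sum_{w\in\Gamma_N^k}\Phi(w)\geq\big(e^{-N\epsilon_N}Z_N\big)^k.
\]
Consequently the limit defining $P(s,q)$ exists.
\end{lma}

\begin{proof}
The set $\chi(\I^N)$ is covered by $O(N^2)$ unit squares. Choose the one carrying the largest part of $Z_N$, let $\Gamma_N$ be the set of words it contains, and take $\xi_N\in\chi(\Gamma_N)$. For $w=w_1\cdots w_k\in\Gamma_N^k$, Lemma \ref{tempered} gives $|\chi(w)-k\xi_N|\leq k(1+\log c_N)$. So both $\Lambda(\chi(w))$ and $\sum_l\Lambda(\chi(w_l))$ equal $k\Lambda(\xi_N)+O(k(1+\log c_N))$. Together with \eqref{wqb}, this proves the two estimates.

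Appending fewer than $N$ letters to a word of length $n$ changes $\Phi$ by a factor $e^{o(n)}$ as $n \to \infty$. Hence $\liminf_nZ_n^{1/n}\geq e^{-\epsilon_N}Z_N^{1/N}$ for every $N$, and the limit exists.
\end{proof}

Since $\alpha_2\leq1$, the function $s\mapsto P(s,q)$ is non-increasing.

\subsection{Singular value function and moment sums}

Let $\mu_w$ be the image under $\Pi$ of the restriction of $\PP$ to $[w]$.

\begin{prop}\label{count}
Suppose that $q=0$ or that $\PP$ is non-degenerate. There is $C$, depending only on $q,s,t_f$ and $t_g$, with the following property. Let $\epsilon\in(0,1)$ and $T>0$, and let $\delta$ be sufficiently small. If $\W$ is a non-empty prefix-free set of words with
\[
|w|\leq T\log(1/\delta)\quad\text{and}\quad\delta^{1+\epsilon}\leq\alpha_2(w)\leq\delta^{1-\epsilon}\qquad(w\in\W),
\]
then
\[
\delta^{-s+C\epsilon}\sum_{w\in\W}\Phi(w)\leq D_\delta^q\Big(\sum_{w\in\W}\mu_w\Big)\leq\delta^{-s-C\epsilon}\sum_{w\in\W}\Phi(w).
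\]
\end{prop}

\begin{proof}
Write $A\sim B$ if $A/B$ lies between $\delta^{C\epsilon}$ and $\delta^{-C\epsilon}$ for such a $C$. For small $\delta$ we have $c_{|w|}\leq\delta^{-\epsilon}$ on $\W$. So the rectangles $S_w(I^2)$ have sides at least $\delta^{1+2\epsilon}$, and by H2 their interiors are disjoint. Comparing areas, at most $9\delta^{-4\epsilon}$ of them meet a given mesh square. By (M2) it suffices to prove $D^q_\delta(\mu_w)\sim\delta^{-s}\Phi(w)$ for each $w\in\W$.

Assume that $a_w\geq b_w$, and put $r=b_w/a_w\in[\delta^2,1]$. Let $\PP_w$ be the measure with $\PP_w([v])=\PP([wv])/\PP([w])$, and let $\nu_w=\pi_1\Pi\PP_w$. Then $\pi_1\mu_w=\PP([w])\,f_w\nu_w$. The rectangle $S_w(I^2)$ has height at most $\delta^{1-\epsilon}$, and $\delta/|f_w'|\sim r$ on $I$. Two applications of (M1) give
\[
D_\delta^q(\mu_w)\sim D^q_\delta(\pi_1\mu_w)\sim\PP([w])^qD_r^q(\nu_w).
\]
Next, $D^q_r(\nu_w)\sim D^q_r(\pi_1\mu)$. For $q=0$ this holds because the two measures have the same support. For $q>0$ it is Lemma \ref{compare} at scale $\delta^2$, with $L=c_{|w|}c_{n(\delta^2)}=\delta^{-o(1)}$. Finally $D_r^q(\pi_1\mu)\sim r^{-t_f}$, uniformly for $r\in[\delta^2,1]$, by the definition of $t_f$. Hence
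\[
D_\delta^q(\mu_w)\sim\PP([w])^q(a_w/b_w)^{t_f}=b_w^{-s}\Phi(w)\sim\delta^{-s}\Phi(w).
\]
The case $a_w<b_w$ is symmetric.
\end{proof}

\section{$L^q$-spectrum of non-degenerate measures on parabolic carpets}\label{spectrum}

We can now state our main result precisely.

\begin{thm}\label{main}
Let $F$ be a parabolic carpet satisfying H1 and H2, and let $\mu$ be a non-degenerate weakly quasi-Bernoulli measure on $F$. Then, for every $q>0$, the spectra $t_f(q)$ and $t_g(q)$ exist and
\[
\tau_\mu(q)=\beta(q).
\]
In particular, if some word is not neutral, this holds for every quasi-Bernoulli measure.
\end{thm}

The measure $\PP$ is non-degenerate for both $\{f_i\}_{i \in \I}$ and $\{g_i\}_{i \in \I}$, so $t_f(q)$ and $t_g(q)$ exist by Theorem \ref{linethm}.

\subsection{Proof of the upper bound in Theorem \ref{main}}\label{upper}

Suppose that $P(s,q)\leq1$, so that $Z_n\leq e^{o(n)}$, and let $\epsilon \in (0,1)$. Let $\W$ be the set of words $w$ with $|w|\leq n(\delta)$ and $\alpha_2(w)\leq\delta$ such that $\alpha_2>\delta$ on every proper prefix of $w$. For small $\delta$, Lemma \ref{tempered} gives $\alpha_2(w)\geq\gamma\delta/c_{n(\delta)}\geq\delta^{1+\epsilon}$ on $\W$. A sequence with no prefix in $\W$ belongs to the set in \eqref{cut} and can be removed. By Proposition \ref{count},
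\[
D_\delta^q(\mu)\lesssim\delta^{-s-C\epsilon}\sum_{n\leq n(\delta)}Z_n\leq\delta^{-s-C\epsilon-o(1)}.
\]
Hence $\overline\tau_\mu(q)\leq s$, and so $\overline\tau_\mu(q)\leq\beta(q)$.

\subsection{Proof of the lower bound in Theorem \ref{main}}\label{lower}

This argument also applies when $q=0$, provided that $t_f(0)$ and $t_g(0)$ exist. Let $s<\beta(q)$, so that $P(s,q)>1$, and take $\Gamma_N$ and $\xi_N$ from Lemma \ref{types}.

The rectangles $S_w(I^2)$, $w\in\Gamma_N$, have disjoint interiors and sides at least $e^{-|\xi_N|-o(N)}$. So $\#\Gamma_N\leq e^{2|\xi_N|+o(N)}$. Also $\log\Phi\leq O(|\xi_N|)+o(N)$ on $\Gamma_N$. Hence $\log Z_N\leq O(|\xi_N|)+o(N)$. As $Z_N$ grows exponentially, there is $\kappa>0$ with $|\xi_N|\geq\kappa N$ for all large $N$.

Given $\epsilon\in(0,1)$, fix such an $N$ with $\epsilon_N<\kappa\epsilon/2$ and $e^{-N\epsilon_N}Z_N\geq1$. For small $\delta$ put $k=\lfloor\log(1/\delta)/|\xi_N|\rfloor$. Each $w\in\Gamma_N^k$ has $|w|\leq\kappa^{-1}\log(1/\delta)$ and
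\[
|\log\alpha_2(w)-\log\delta|\leq kN\epsilon_N+|\xi_N|\leq\epsilon\log(1/\delta).
\]
Proposition \ref{count} with $\W=\Gamma_N^k$ gives $D_\delta^q(\mu)\geq\delta^{-s+C\epsilon}$. Hence $\underline\tau_\mu(q)\geq s$, and so $\underline\tau_\mu(q)\geq\beta(q)$. \qed

\begin{rem}\label{degenerate}
The proof also covers some degenerate measures. Suppose that $q>0$, that $t_f(q)$ and $t_g(q)$ exist, that $\PP([uv])/(\PP([u])\PP([v]))$ lies between $c_{|u|}^{-1}$ and $c_{|u|}$ for all $u,v$, and that the words with $a_w=b_w=1$ have exponentially small mass. Then again $\tau_\mu(q)=\beta(q)$. Indeed, $\PP_w$ is within a factor $c_{|w|}$ of $\PP$, so Proposition \ref{count} does not need Lemma \ref{compare}. In \S\ref{upper}, the sequences with no prefix in $\W$ are controlled by Lemma \ref{ld} with $\theta(w)=a_wb_w$.
\end{rem}

\section{Box dimension of parabolic carpets}\label{box}

Let $\mathcal D$ be the set of \emph{doubly parabolic} letters, meaning those $i$ for which both $f_i$ and $g_i$ are parabolic. Write $(x_i,y_i)$ for the fixed point of $S_i$. Our last hypothesis is vacuous if $\mathcal D$ is empty.
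\begin{enumerate}
\item[H4] For $i\in\mathcal D$, the derivatives $f_i'$ and $g_i'$ are H\"older continuous. Moreover, for all $j\in\I$, if $x_i\in f_j(I)$ then $f_j(x_i)=x_i$, and if $y_i\in g_j(I)$ then $g_j(y_i)=y_i$.
\end{enumerate}
We call the second sentence the \emph{alignment condition}. The image of an injective contraction of $I$ is a relative neighbourhood of its fixed point, so alignment follows from (G). It also holds if all $f_j$ and $g_j$ are increasing and the doubly parabolic points are corners of the square. The same observation, together with H2, shows that
\begin{equation}\label{away}
(x_i,y_i)\notin S_j(I^2)\qquad(j\neq i).
\end{equation}

\begin{thm}\label{boxthm}
Let $F$ be a parabolic carpet satisfying H1, H2 and H4, with H3 holding in both coordinates. Then $t_f(0)$ and $t_g(0)$ exist and
\[
\bd F=\pd F=\beta(0).
\]
\end{thm}

In this section $q=0$. The numbers $t_f,t_g\in[0,1]$ exist by Theorem \ref{dimthm}, and $\lbd F\geq\beta(0)$ by \S\ref{lower}. Every open set meeting $F$ contains some $S_w(F)$, and so meets $F$ in a set of full upper box dimension. For a compact set this implies $\pd F=\ubd F$ \cite[Corollary 3.9]{falconer}. It remains to prove $\ubd F\leq\beta(0)$.

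\subsection{Consequences of the pressure bound}

\begin{lma}\label{kraft}
Let $t,\sigma\geq0$ satisfy $\sum_{w\in\I^n}a_w^tb_w^\sigma\leq e^{o(n)}$. Let $\W$ be prefix-free, and let $X\subseteq I^2$ be non-empty with $S_w(X)\subseteq X$ for all $w\in\W$. Then
\[
\sum_{w\in\W}\ \inf_{(x,y)\in X}|f_w'(x)|^t|g_w'(y)|^\sigma\leq1.
\]
\end{lma}

\begin{proof}
We may assume that $\W$ is finite. The concatenations of $k$ of its elements are distinct words of length $O(k)$. By the chain rule, the $k$th power of the sum is at most $\sum_{w\in\W^k}a_w^tb_w^\sigma\leq e^{o(k)}$.
\end{proof}

We claim that $\beta(0)\geq\max\{t_f,t_g\}$. First, $\beta(0)\geq0$ because $P(0,0)\geq\#\I>1$. If $\beta(0)<s<t_f$, then $\Phi^{s,0}(w)\geq a_w^s$ for all $w$. Separated sets are prefix-free, so Lemma \ref{kraft} gives \eqref{sep}. Then $s\geq t_f$ by Theorem \ref{dimthm}, a contradiction. The same argument applies to $t_g$.

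Since $F\subseteq\pi_1F\times\pi_2F$, there is nothing to prove if $\beta(0)\geq t_f+t_g$. So fix $s$ with $\beta(0)<s<t_f+t_g$. It suffices to show that $\ubd F\leq s$. Put $\sigma=s-t_f\in(0,1)$ and
\[
\Psi(w)=a_w^{t_f}b_w^{\sigma},\qquad\Psi^*(w)=a_w^{s-t_g}b_w^{t_g}.
\]
Both functions are submultiplicative. Since $s<t_f+t_g$, we have $\Phi^{s,0}=\max\{\Psi,\Psi^*\}$, so Lemma \ref{kraft} applies to both. Everything proved below for $\Psi$ holds for $\Psi^*$ with the coordinates exchanged.

\subsection{Inducing at the doubly parabolic points}

We use the inducing scheme of Mauldin and Urba\'nski \cite{parifs}, but only at the letters of $\mathcal D$. The set of \emph{blocks}
\[
\B=(\I\setminus\mathcal D)\cup\{i^nj:i\in\mathcal D,\ j\neq i,\ n\geq1\}
\]
is prefix-free, and all but countably many sequences are infinite concatenations of blocks. The induced system need not have bounded distortion.

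\begin{lma}\label{blocks}
There are $\rho<1$ and $C>0$ such that the following hold.
\begin{enumerate}[(a)]
\item For $v\in\B$, we have $a_vb_v\leq\rho$ and $a_vb_v\lesssim1/|v|$.
\item For $v\in\B$ with $|v|\geq2$, we have $\ua_v,\ub_v\geq|v|^{-C}$.
\item Let $i\in\mathcal D$ and $j\neq i$. If $x_i\notin f_j(I)$, then $\sum_na_{i^nj}^{t_f}<\infty$. If $x_i\in f_j(I)$, then $y_i\notin g_j(I)$ and $\sum_nb_{i^nj}^\sigma<\infty$.
\end{enumerate}
In particular, $\sum_{v\in\B}\Psi(v)<\infty$.
\end{lma}

\begin{proof}
By H3, $a_jb_j<1$ for $j\notin\mathcal D$. For $i\in\mathcal D$ and $j\neq i$, \eqref{away} shows that $x_i\notin f_j(I)$ or $y_i\notin g_j(I)$. So $a_{i^nj}b_{i^nj}\leq a_{ij}b_{ij}<1$ by H3, and $a_{i^nj}b_{i^nj}\lesssim1/n$ by Lemma \ref{onemap}(a). This proves (a), and (b) follows from Lemma \ref{onemap}(b).

If $x_i\notin f_j(I)$, choose $M$ with $f_i^M(I)\cap f_j(I)=\emptyset$. The words $i^{Mn}j$ are then separated, so $\sum_n\ua_{i^{Mn}j}^{t_f}\leq1$ by Theorem \ref{dimthm}. Also $a_{i^nj}\approx\ua_{i^nj}$ by Lemma \ref{onemap}(a), and $a_{i^nj}$ is non-increasing in $n$. This gives the first half of (c).

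If $x_i\in f_j(I)$, then by H4 the maps $S_{i^nj}$ preserve $X=\{x_i\}\times I$, and $|f'_{i^nj}(x_i)|=|f_j'(x_i)|$ for all $n$. Lemma \ref{kraft} gives $\sum_n\ub_{i^nj}^\sigma<\infty$. Since $y_i\notin g_j(I)$, we have $b_{i^nj}\approx\ub_{i^nj}$, which completes the proof.
\end{proof}

The next lemma takes the place of bounded distortion. Fix $\epsilon>0$, and put
\[
\Psi_\epsilon(w)=(a_wb_w)^\epsilon\,\Psi(w),\qquad Y_k=\sum_{w\in\B^k}\Psi_\epsilon(w).
\]

\begin{lma}\label{induced}
$Y_k\leq e^{o(k)}$.
\end{lma}

\begin{proof}
By Lemma \ref{blocks}, $\sum_{v\in\B}|v|^\epsilon\Psi_\epsilon(v)<\infty$. The sequence $Y_k$ is submultiplicative, so $Y_k^{1/k}$ converges to its infimum $\lambda$. Suppose that $\lambda>1$. Let $\eta>0$, choose $\lambda<\lambda'<\lambda e^{\epsilon\eta}$, and choose $A$ with $Y_k\leq A(\lambda')^k$ for all $k\geq0$. Then fix $M\geq2$ so large that
\[
T=\sum_{v\in\B,\ |v|>M}|v|^\epsilon\Psi_\epsilon(v)\qquad\text{satisfies}\qquad\lambda'+AT<\lambda e^{\epsilon\eta}.
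\]
Call a block \emph{long} if its length exceeds $M$. For $w=v_1\cdots v_k\in\B^k$, let $R(w)$ be the product of the lengths of its long blocks. Cutting $w$ at its long blocks gives
\[
\sum_{w\in\B^k}R(w)^\epsilon\Psi_\epsilon(w)\leq\sum_{m=0}^k\binom kmT^mA^{m+1}(\lambda')^{k-m}=A(\lambda'+AT)^k.
\]
So the words with $R(w)>e^{\eta k}$ contribute $o(\lambda^k)$ to $Y_k$.

The other words have small distortion. By the chain rule, $\log(a_w/\ua_w)$ is at most the sum over $l$ of the oscillation of $\log|f'_{v_l}|$ on $f_{v_{l+1}\cdots v_k}(I)$. A long block contributes at most $C\log|v_l|$, by Lemma \ref{blocks}(b). There are only finitely many other blocks, and the length of $f_{v_{l+1}\cdots v_k}(I)$ tends to $0$ uniformly as $k-l\to\infty$, so these contribute $o(k)$ in total. The same holds for $b_w/\ub_w$. Hence, if $R(w)\leq e^{\eta k}$,
\[
\Psi_\epsilon(w)\leq\Psi(w)\leq e^{2C\eta k+o(k)}\,\ua_w^{t_f}\ub_w^\sigma.
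\]
Lemma \ref{kraft}, with $\W=\B^k$ and $X=I^2$, now gives
\[
\lambda^k\leq Y_k\leq o(\lambda^k)+e^{2C\eta k+o(k)}.
\]
Thus $\lambda\leq e^{2C\eta}$ for every $\eta>0$, a contradiction.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{boxthm}}

For $\delta<1$, let $\mathcal U$ be the set of finite concatenations $u$ of blocks, including the empty one, with $\alpha_2(u)>\delta$. By Lemma \ref{blocks}(a), each $u\in\mathcal U$ has $O(\log(1/\delta))$ blocks. For $u \in \mathcal U$ put
\[
F_u=\bigcup\{S_{uv}(F):v\in\B,\ \alpha_2(uv)\leq\delta\}.
\]
The union of these sets is dense in $F$. We claim that
\begin{equation}\label{piece}
N_\delta(F_u)\lesssim\delta^{-s-\epsilon}\big(\Psi(u)+\Psi^*(u)\big).
\end{equation}
Since $\Psi(u)\leq\delta^{-2\epsilon}\Psi_\epsilon(u)$ on $\mathcal U$, summing \eqref{piece} and using Lemma \ref{induced}, together with its analogue for $\Psi^*$, gives $N_\delta(F)\lesssim\delta^{-s-4\epsilon}$. So the claim implies the theorem.

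Write $A=a_u/\delta>1$ and $B=b_u/\delta>1$. The right side of \eqref{piece} is $\delta^{-\epsilon}(A^{t_f}B^\sigma+A^{s-t_g}B^{t_g})$, and all exponents of $A$ and $B$ here are non-negative. For any word $w$ with $a_w\geq\delta$,
\begin{equation}\label{proj}
N_\delta(\pi_1S_wF)\lesssim N_{\delta/a_w}(\pi_1F)\lesssim\delta^{-\epsilon}(a_w/\delta)^{t_f},
\end{equation}
and similarly for $\pi_2$. By symmetry it suffices to cover the sets $S_{uv}(F)$ with $b_{uv}\leq\delta$. These have height at most $\delta$. The finitely many with $|v|=1$ meet $\lesssim\delta^{-\epsilon}A^{t_f}$ squares, by \eqref{proj}. For the others, fix $i\in\mathcal D$, $j\neq i$ and a point $(x,y)\in S_j(F)$, and consider the blocks $v=i^nj$.

\medskip
Case 1: $x_i\notin f_j(I)$. By \eqref{proj} and Lemma \ref{blocks}(c), the sets with $a_{uv}>\delta$ together meet
\[
\lesssim\delta^{-\epsilon}\sum_n(Aa_{i^nj})^{t_f}\lesssim\delta^{-\epsilon}A^{t_f}
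\]
squares. The remaining sets lie within distance $2\delta$ of the points $S_uS_i^n(x,y)$. These points belong to $S_u(F)$ and, according to the parity of $n$, form two sequences which are monotone in each coordinate. The number of squares met by such a sequence is at most the number of columns plus the number of rows that it meets. By \eqref{proj} this is $\lesssim\delta^{-\epsilon}(A^{t_f}+B^{t_g})$.

\medskip
Case 2: $x_i\in f_j(I)$. Let $\mathcal O=\{g_i^n(y):n\geq1\}$. The sets lie in the product of $\pi_1S_uF$ and the $\delta$-neighbourhood of $g_u(\mathcal O)$. Split $\mathcal O$ into two monotone sequences, and break each at its gaps longer than $1/B$. By Lemmas \ref{onemap}(a) and \ref{blocks}(c),
\[
N_\delta(g_u(\mathcal O))\lesssim N_{1/B}(\mathcal O)\lesssim1+\sum_n\min\big\{1,B|g_i^n(y)-g_i^{n+2}(y)|\big\}\lesssim1+B^\sigma\sum_nb_{i^nj}^\sigma\lesssim B^\sigma.
\]
So these sets together meet $\lesssim\delta^{-\epsilon}A^{t_f}B^\sigma$ squares.

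\medskip
This proves \eqref{piece} and Theorem \ref{boxthm}. \qed

\section{Necessity of the assumptions}\label{examples}

\subsection{Non-degeneracy and regularity}

Parabolic points are known to affect the multifractal behaviour of conformal measures \cite{stratmann, su}. The first example combines a heavy parabolic tail with a construction in the spirit of Denjoy \cite{denjoy}.

\begin{prop}\label{ex1}
Let $0<\sigma<1$. There is a parabolic carpet, with maps in $C^{1+\alpha}$ for every $\alpha<1$, and a non-atomic weakly quasi-Bernoulli measure $\mu$ on it, such that \textup{(G)}, \textup{(S)} and \textup{(Q)} hold, $t_f(q)$ and $t_g(q)$ exist for all $q\geq0$, and
\begin{align*}
\tau_\mu(q)&=2(1-q), & \beta(q)&\leq(1+\sigma)(1-q) && (0\leq q<1),\\
\tau_\mu(q)&=0, & \beta(q)&<0 && (q>1).
\end{align*}
The second line can also be achieved with real analytic maps.
\end{prop}

\begin{proof}
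\emph{The maps.} Let $M=4/\sigma$. For $n\geq0$ put
\[
\ell_n=\frac{c}{(n+n_0)\log^2(n+n_0)},\qquad z_n=\sum_{k\geq n}\ell_k,\qquad e_n=1-\frac{\ell_{n+1}}{\ell_n},
\]
where $c$ is chosen so that $z_0=1$. The sequence $e_n$ decreases and is comparable to $1/(n+n_0)$. Take $n_0$ so large that $Me_0\leq1/2$.

Define a continuous function $\psi$ on $I$ as follows. Set $\psi(0)=0$ and $\psi(z_n)=Me_n$. On $J_n=[z_{n+1},z_n]$, let $\psi$ be affine on the two end intervals of length $\ell_n/(2M)$ and equal to a constant $m_n$ between them. Choose $m_n$ so that $\psi$ has mean $e_n$ on $J_n$, that is,
\[
m_n\Big(1-\frac1{2M}\Big)+\frac{e_n+e_{n+1}}4=e_n.
\]
Then $e_n/2\leq m_n\leq e_n$. For $\alpha<1$ we have $e_n\lesssim\ell_n^\alpha$. So $\psi$ is $\alpha$-H\"older on each $J_n$, uniformly in $n$, and also on $\{z_n : n \geq 0\}\cup\{0\}$. Hence it is $\alpha$-H\"older on $I$. Put
\[
h_1(x)=\int_0^x(1-\psi(t))\,dt,\qquad h_2(x)=1-\eta+\eta x,
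\]
where $0<\eta\leq\ell_0/(4M)$. Then $h_1$ is parabolic at $0$ and $h_1(z_n)=z_{n+1}$.

The interval $K_n=h_1^nh_2(I)$ has right endpoint $z_n$. If $|K_n|\leq\ell_n/(4M)$, then $h_1'\leq1-Me_n/2\leq(1-e_n)^{M/2}$ on $K_n$, and so $|K_{n+1}|\leq\ell_{n+1}/(4M)$. By induction, for some $C$,
\begin{equation}\label{derivs}
(n+2)^{-C}\leq\eta\prod_{k<n}(1-Me_k)\leq(h_1^nh_2)'\leq\eta\,(\ell_n/\ell_0)^{M/2}.
\end{equation}
For small $\eta$ we therefore have $\sum_n\|(h_1^nh_2)'\|_\infty^\sigma<1$. It follows that
\begin{equation}\label{summable}
\sum_{w\text{ ending in }2}\|h_w'\|_\infty^\sigma<\infty,\qquad\sup_n\sum_{w\in\{1,2\}^n}\|h_w'\|_\infty^\sigma<\infty.
\end{equation}
Our carpet is generated by the four maps $(h_i,h_j)$. It satisfies (G). By \eqref{summable} it satisfies (S) for every $\alpha\in[\sigma,1)$, with $(2,2)$ as the non-neutral letter.

\emph{The measure.} Put $T_n=1/(1+\log(1/z_n))$ and $p_n=T_n-T_{n+1}=n^{-1+o(1)}$. Let $\mathbb M$ be the law of a concatenation of independent words, each equal to $1^n2$ with probability $p_n$. It has no atoms, and
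\[
\mathbb M([1^{n_1}2\cdots1^{n_k}2\,1^r])=p_{n_1}\cdots p_{n_k}T_r.
\]
Enlarge $C$ so that $p_n,T_n\in[(n+2)^{-C},1]$. In the ratio \eqref{wqb} for $\mathbb M$, all factors cancel except those involving the initial and final runs of $1$s in the $w_l$. Since $n+m+2\leq(n+2)(m+2)$, what remains of both the numerator and the denominator lies between $\prod_l(|w_l|+2)^{-2C}$ and $1$. So $\PP=\mathbb M\times\mathbb M$ is weakly quasi-Bernoulli. It is multiplicative on words ending in $(2,2)$, so (Q) holds. If $\nu$ is the image of $\mathbb M$ in $I$, then $\mu=\nu\times\nu$ and $D_\delta^q(\mu)=D_\delta^q(\nu)^2$.

\emph{The range $0\leq q<1$.} The intervals $K_0,\dots,K_N$ are $\ell_N/2$-separated and $\nu(K_n)=p_n$. For $\delta\approx\ell_N$ this gives $D_\delta^q(\nu)\gtrsim\sum_{n\leq N}p_n^q=\delta^{q-1+o(1)}$. H\"older's inequality gives the reverse bound. So $t_f=t_g=1-q$ and $\tau_\mu(q)=2(1-q)$. For $s=(1+\sigma)(1-q)$ we have
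\[
\Phi^{s,q}(w)\leq\PP([w])^q(a_wb_w)^{\sigma(1-q)}.
\]
By H\"older's inequality and \eqref{summable}, $P(s,q)\leq1$.

\emph{The range $q>1$.} Since $\nu([0,z_n])\geq T_n$, we have $\nu([0,\delta))=\delta^{o(1)}$. So $t_f=t_g=\tau_\mu(q)=0$. By the lower bound in \eqref{derivs}, there is $C'>0$ with $(h_1^nh_2)'\geq p_n^{C'}$ for all $n$. As $h_1'(0)=1$, it follows that $h_w'(0)\geq\mathbb M([w])^{C'}$ for all $w\in\{1,2\}^*$. Hence $\alpha_2(w)\geq\PP([w])^{C'}$ for all $w\in\I^*$. For $s=(1-q)/C'<0$ we get
\[
\Phi^{s,q}(w)=\PP([w])^q\alpha_2(w)^s\leq\PP([w]),
\]
and so $P(s,q)\leq1$.

The construction of the measure and the last paragraph apply unchanged to $h_1(x)=x/(1+x)$ and $h_2(x)=(x+2)/3$, with $z_n=1/(n+1)$. Here (S) holds with $\alpha=1$, because by Denjoy's argument $|h_{w2}(I)|$ is comparable to the length of the gap $h_w((1/2,2/3))$, and these gaps are disjoint.
\end{proof}

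Thus non-degeneracy cannot be omitted from Theorem \ref{main} at any $q\neq1$. The case $q=0$ shows that Theorem \ref{boxthm}, which covers $C^{1+\textup{Lip}}$ maps, fails if bounded variation is replaced by H\"older continuity of any exponent less than $1$.

The step of \cite{fj} which breaks down is the identification of $\beta(q)$ with the critical exponent of $\sum_w\Phi^{s,q}(w)$ in \cite[Proposition 5.4]{fj}. In the example above, the powers of the letter $(1,1)$ already make this series diverge for every $s$.

\subsection{Alignment}

Even for analytic maps, the rectangular open set condition is not enough at $q=0$.

\begin{prop}\label{ex2}
Let $0<\sigma<1$. There is an IFS of three real analytic maps, satisfying all the hypotheses of Theorem \ref{boxthm} except alignment, for which
\[
\beta(0)\leq1+\sigma\qquad\text{and}\qquad\lbd F\geq2-\sigma.
\]
\end{prop}

\begin{proof}
Take an integer $m\geq2/\sigma$ and let $h(x)=x(1+x^m)^{-1/m}$. Then
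\[
h^n(x)=x(1+nx^m)^{-1/m},\qquad(h^n)'(x)=(1+nx^m)^{-1-1/m}.
\]
For $\eta>0$ with $1-3\eta>h(1)$, put $S_1=(h,h)$ and
\[
S_2(x,y)=\Big(\frac{1-x}2,\,1-3\eta+\eta y\Big),\qquad S_3(x,y)=\Big(\frac{1+x}2,\,1-\eta+\eta y\Big).
\]
The intervals $g_j(I)$ are disjoint, and $\pi_1F=I$. The sets $S_1^nS_2(F)$, $n\leq N$, project onto horizontal intervals of length $\gtrsim N^{-1/m}$ and are vertically separated by $\gtrsim N^{-1-1/m}$. So $N_\delta(F)\gtrsim N^2$ when $\delta\approx N^{-1-1/m}$. This gives $\lbd F\geq2m/(m+1)\geq2-\sigma$.

Since $t_f,t_g\leq1$, we have $\Phi^{1+\sigma,0}(w)\leq a_wb_w^\sigma+b_w$. Disjointness gives $\sum_{w\in\I^n}b_w\leq c_n$. To bound the other term, let $\phi(x)=(1-x)^{-m}$ on $[0,1)$, which is an interval preserved by every $f_j$. We claim that
\begin{equation}\label{super}
\sum_{n\geq0}\ \sum_{j=2,3}|f'_{1^nj}(x)|\,\phi(f_{1^nj}(x))\leq C\phi(x),
\end{equation}
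where $C$ depends only on $m$. The term $(n,j)=(0,3)$ equals $2^{m-1}\phi(x)$. In every other term $f_{1^nj}(x)\leq h(1)$, so the factor $\phi(f_{1^nj}(x))$ is bounded. Moreover $\sum_n(h^n)'(z)\leq1+mz^{-m}$ and $f_j(x)\geq(1-x)/2$ for $j=2,3$. This proves \eqref{super}.

Each $w\in\I^n$ has the form $v1^r$, where $v$ is a concatenation of $k \geq 0$ words $1^lj$ with $j\in\{2,3\}$. Then $b_w\leq\eta^k$ and $a_w\leq c_n|f_w'(0)|=c_n|f_v'(0)|$. Iterating \eqref{super} and using $\phi\geq1=\phi(0)$ gives
\[
\sum_{w\in\I^n}a_wb_w^\sigma\leq c_n\sum_{k\geq0}(C\eta^\sigma)^k.
\]
If $C\eta^\sigma<1$, then $P(1+\sigma,0)\leq1$.
\end{proof}

\section{Further directions and questions}\label{further}

\subsection{Degenerate measures}

Beyond Remark \ref{degenerate}, we have no formula for degenerate measures. Proposition \ref{ex1} suggests that one must record the subexponential rate at which mass decays near a doubly parabolic point. A natural first case is that of conformal measures on analytic carpets, where polynomial rates are to be expected.

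\subsection{Box dimension without alignment}

The inequality $\lbd F\geq\beta(0)$ needs only H1, H2 and H3, and Proposition \ref{ex2} shows that it can be strict. We do not know whether the box dimension of an analytic parabolic carpet satisfying H2 must exist.

\subsection{Hausdorff dimension}

Theorem \ref{dimthm} shows that, under H3, the dimension of each projection is attained in the limit by separated subsystems. Is there an analogous approximation for $\hd F$? This would be a step towards the variational principle proposed in \cite[\S 7.2]{fj}.

\end{document}
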